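# Stability Results for Superlattice Planforms on the Unbounded Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the superlattice planforms that bifurcate from a uniform state of an $E(2)$-equivariant parabolic system, and determine their stability to perturbations of every wave vector. The nonlinearity is odd, or nearly odd, and no variational structure is assumed. Dionne, Silber and Skeldon found that, within one square cell, the choice between super squares and anti-squares is made by the sign of $\beta b_1+\alpha b_2$, where the integers $\alpha,\beta$ label the lattice and $b_1,b_2$ are coefficients of order $2(\alpha+\beta)-1$. We prove that on the plane this criterion is replaced by two inequalities. Inside an explicit band of wavenumbers, super squares are stable if $\alpha b_2-\beta b_1$ and $\alpha b_1+\beta b_2$ are both positive, and anti-squares are stable if both are negative. If the signs differ, both planforms are unstable in every sufficiently large box. For hexagonal lattices we obtain sharp criteria for super hexagons, their anti- and triangular relatives, and the superlattice triangles of Silber and Proctor. There the resonant terms produce a new boundary of the stable band. On both lattices, terms of arbitrarily high order change the phase diffusion constants by an amount of order one.

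# 1 Introduction.

Equivariant bifurcation theory describes the onset of a pattern by confining the solutions to a lattice. The perturbations are then confined to the same lattice, whereas a pattern in a large container is exposed to disturbances of all wavelengths and orientations. This paper removes that restriction for superlattice planforms, which consist of two square or two hexagonal patterns rotated relative to each other.

The axial superlattice branches were found by Dionne and Golubitsky [2] and by Dionne, Silber and Skeldon [3]. The latter paper derived the normal forms and computed stability within one periodic cell. Silber and Proctor [15] found a further, triangular, branch that matches the surface wave experiments of [10]. Judd and Silber [8] applied these results to Turing patterns, and Iooss and Rucklidge [7] extended the existence theory. The stability statements in this literature concern perturbations on a lattice.

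Stability on the plane is well understood for simpler patterns. For rolls it is limited by the Eckhaus, zigzag and cross-roll instabilities [1], and Mielke [14] gave a rigorous Bloch wave analysis for the Swift–Hohenberg equation. Phase equations for simple hexagons are derived in [11]. Amplitude equations for quasipatterns are studied in [12].

The work closest to ours is that of Echebarria and Riecke [4]. They used gradient Ginzburg–Landau models to study the sideband instabilities of quasipatterns in terms of *phonons*, which translate the whole pattern, and *phasons*, which translate its two constituents relative to each other. They remarked that in a superlattice the phasons are damped and could in principle be eliminated. We adopt their decomposition and carry out the elimination, starting from the PDE.

The phasons are pinned by resonant terms of high order. If these terms do not derive from a potential, a phason displacement also makes the pattern drift. Pinning and drift are equally weak, so their ratio survives in the long-wave equations. We obtain the following results, which to our knowledge are new.

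1. Stability on the plane reduces to conditions of cross-roll, Eckhaus and zigzag type, together with a condition on one nonsymmetric matrix (Theorem 3.1).
2. On the square lattice, the half-plane of coefficients $(b_1,b_2)$ that gives stability in [3] shrinks to a quadrant (Theorem 4.1). The conclusion of [3] that exactly one of super squares and anti-squares is stable fails in large boxes, for an open set of equations.
3. On the hexagonal lattice, the stable band acquires an explicit boundary that depends on the ratio of the resonant coefficients (Theorem 5.1). This boundary can make the band arbitrarily narrow.

Section 2 formulates the problem, and section 3 states the reduction. Sections 4 and 5 treat the two lattices, and section 6 summarizes the results and their limits. The appendix proves the reduction, verifies the Hurwitz inequalities needed in section 4, and shows that the hypotheses can be met on every lattice considered.

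# 2 Problem Formulation.

## 2.1 The PDEs and the linear instability.

We study

$$\partial_t v=-(-\Delta)^\ell\mathcal Dv+F(v,\nabla v,\dots,\nabla^{2\ell-1}v;\lambda,\delta),\qquad v(x,t)\in\mathbf R^n,\quad x\in\mathbf R^2. \tag{2.1}$$

Here $\mathcal D$ is positive definite, $F$ is smooth and vanishes at $v=0$, and the equation is equivariant under the scalar action of $E(2)$. Reaction-diffusion systems and Swift–Hohenberg equations are examples. We assume that $F$ is odd in $v$ when $\delta=0$, and that its linear part does not depend on $\delta$.

At $\lambda=0$, all Fourier modes of the linearization at $v=0$ are assumed to decay, except for a simple zero eigenvalue at wavenumber $k=1$. We assume that, after scaling, this eigenvalue is

$$\nu(k,\lambda)=\lambda-(k-1)^2+O(\lambda^2+|\lambda||k-1|+|k-1|^3).$$

Let $\xi,\xi^*$ be its right and left eigenvectors, with $\xi^*\cdot\xi=1$. For unit vectors $K,K'$ at angle $\vartheta$, and $\lambda=\delta=0$, define

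$$\xi^*\cdot D^3F(0)[\xi e^{iK\cdot x},\xi e^{-iK\cdot x},\xi e^{iK'\cdot x}]=a(\vartheta)e^{iK'\cdot x}.$$

The function $a$ is real, even and $\pi$-periodic.

## 2.2 Lattices and normal forms.

Let $\alpha>\beta>0$ be coprime integers. We use $s$ unit wave vectors $K_j$, with polar angles $\theta_j$, labeled as in [3].

**Square lattice.** Here $\alpha+\beta$ is odd, $s=4$ and $m=\alpha+\beta-1$. The $K_j$ are proportional to $(\alpha,\beta)$, $(-\beta,\alpha)$, $(\beta,\alpha)$ and $(-\alpha,\beta)$.

**Hexagonal lattice.** Here $\beta>\alpha/2$, $3\nmid\alpha+\beta$, $s=6$ and $m=\alpha-1$. With $k_1=(0,1)$ and $k_2=(\sqrt3/2,-1/2)$, take $K_1\propto\alpha k_1+\beta k_2$ and $K_4\propto\alpha k_1+(\alpha-\beta)k_2$. Counterclockwise rotation by $2\pi/3$ and $4\pi/3$ gives $K_2,K_3$ from $K_1$, and $K_5,K_6$ from $K_4$.

In both cases $m\ge2$. We call the first $s/2$ modes the $+$ family and the others the $-$ family. As in [3], we assume that the lattice $\Lambda^*$ generated by the $K_j$ meets the unit circle only at the points $\pm K_j$. This holds whenever $\alpha^2+\beta^2$, respectively $\alpha^2-\alpha\beta+\beta^2$, is prime.

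To allow the pattern a wavenumber $k$ near 1, we rescale $x$ by $k$ and treat $k$ as a parameter. The equivariant center manifold theorem [5] gives an equation $\dot z=f(z)$ for the amplitudes $z_j$ of $\xi e^{iK_j\cdot x}$. To leading order in the parameters,

$$f_1=\nu(k,\lambda)z_1+\delta\bar z_2\bar z_3+z_1\sum_{j=1}^s a_j|z_j|^2+\cdots,$$

where $a_1=\frac12a(0)$ and $a_j=a(\theta_j-\theta_1)$ for $j>1$. On the square lattice we take $\delta=0$. On the hexagonal lattice we assume that $\delta$ can be normalized to be the quadratic coefficient.

We use the following result of [3, §§4.2, 5.2]. Every translation invariant monomial in $z,\bar z$ of degree less than $2m+2$ is invariant under *independent* translations of the two families. The first terms of $f_1$ that break this larger symmetry have degree $2m+1$ and real coefficients. They are

$$b_1\bar z_1^{\beta-1}\bar z_2^\alpha z_3^\alpha z_4^\beta+b_2\bar z_1^{\alpha-1}z_2^\beta z_3^\beta\bar z_4^\alpha\qquad\text{(square)}, \tag{2.2}$$

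$$e_1\bar z_1^{\alpha-\beta-1}z_3^\beta z_4^\beta\bar z_6^{\alpha-\beta}+e_2\bar z_1^{\beta-1}z_2^{\alpha-\beta}z_4^{\alpha-\beta}\bar z_5^\beta\qquad\text{(hexagonal)}. \tag{2.3}$$

## 2.3 The planforms.

We parameterize each branch by its amplitude $|z_j|=\varepsilon$. We fix real numbers $\kappa,\eta$ and put

$$k=1+\varepsilon\kappa,\qquad\delta=\varepsilon\eta .$$

The implicit function theorem, applied in the relevant fixed point subspace, gives the equilibria in Table 1, with

$$\lambda=\varepsilon^2\Big(\kappa^2-\eta-\sum_ja_j+O(\varepsilon)\Big). \tag{2.4}$$

The branches of opposite sign are obtained from $(v,\eta)\to(-v,-\eta)$.

Table 1: The planforms, and the cosine $\varsigma$ of the phase of the resonant monomials in $f_1/z_1$.

| Planform | $z/\varepsilon$ | Case | $\varsigma$ |
|---|---|---|---|
| Super squares | $(1,1,1,1)$ | $\eta=0$ | $1$ |
| Anti-squares | $(1,1,-1,-1)$ | $\eta=0$ | $-1$ |
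| Super hexagons | $(1,1,1,1,1,1)$ | any $\eta$ | $1$ |
| Anti-hexagons | $(1,1,1,-1,-1,-1)$ | $\eta=0$ | $(-1)^\alpha$ |
| Super triangles | $i(1,1,1,1,1,1)$ | $\eta=0$ | $(-1)^\alpha$ |
| Anti-triangles | $i(1,1,1,-1,-1,-1)$ | $\eta=0$ | $1$ |
| Superlattice triangles [15] | $e^{i\varphi}(1,1,1,1,1,1)$ | $\eta\ne0$ | $-1/2$ as $\varepsilon\to0$ |

For the last row the equation to be solved is $\lambda/\varepsilon^2-\kappa^2+\eta e^{-3i\varphi}+\sum a_j+O(\varepsilon)=0$, near $\varphi=2\pi/3$. The point $\varphi=2\pi/3$ is obtained from $\varphi=0$ by independent translations of the families. Hence $\operatorname{Im}(f_1/z_1)=O(\varepsilon^{2m})$ there, and the solution satisfies

$$\varphi=2\pi/3+O(\varepsilon^{2m-2}). \tag{2.5}$$

## 2.4 Stability on the plane.

Let $\mathcal L$ be the linearization of (2.1) at a planform. Its spectrum on $L^2(\mathbf R^2)$ is the union of the spectra of the Bloch operators $\mathcal L_q=e^{-iq\cdot x}\mathcal Le^{iq\cdot x}$, $q\in\mathbf R^2$, which act on periodic functions.

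We call the planform *stable* if zero is a semisimple double eigenvalue of $\mathcal L_0$ and, for some $c>0$,

$$\operatorname{Re}\operatorname{spec}\mathcal L_q\le-c\operatorname{dist}(q,\Lambda^*)^2\quad\text{for all }q,$$

with no other eigenvalue of $\mathcal L_0$ on the imaginary axis. We call it *unstable* if some $\mathcal L_q$ has an eigenvalue with positive real part.

A periodic box of $N\times N$ cells admits the Bloch vectors $q\in\Lambda^*/N$. By the principle of linearized stability [6], a stable planform is nonlinearly, orbitally asymptotically stable in every such box. By continuity in $q$, an unstable planform is nonlinearly unstable for all large $N$.

# 3 Reduction to a Pinned Phase Equation.

## 3.1 Linearization in one cell.

Perturb $z_j$ to $z_j(1+r_j)e^{i\phi_j}$. At leading order $\dot r=-\varepsilon^2Gr$ and $\dot\phi=-\varepsilon^2P\phi$. Here $P_{ij}=\eta$ if $i,j$ are in the same family, $P_{ij}=0$ otherwise, and

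$$G_{ii}=\eta-2a_1,\qquad G_{ij}=-2a(\theta_i-\theta_j)-P_{ij}\quad(i\ne j).$$

Let $J$ be rotation by $\pi/2$. Translations $u_\pm=u\mp Jw$ of the two families give the phases

$$\phi_j=K_j\cdot u\pm(JK_j)\cdot w,\qquad|\phi|^2=\tfrac s2(|u|^2+|w|^2). \tag{3.1}$$

Thus $u$ is the phonon and $w$ is the phason. Only the resonant terms respond to these phases. Linearizing $\dot\phi_1=\operatorname{Im}(f_1/z_1)$ gives, at leading order, $\dot\phi_1=-\varsigma\varepsilon^{2m}\,\mathbf n\cdot(u_+-u_-)$, where

$$\mathbf n=b_1(\beta K_1+\alpha K_2)+b_2(\alpha K_1-\beta K_2)$$

on the square lattice and

$$\mathbf n=e_1\big((\alpha-\beta)K_1-\beta K_3\big)+e_2\big(\beta K_1-(\alpha-\beta)K_2\big)$$

on the hexagonal lattice. Writing $2\varsigma\mathbf n=\gamma K_1+\sigma JK_1$, we find

$$\gamma=2\varsigma(\beta b_1+\alpha b_2),\qquad\sigma=2\varsigma(\alpha b_1-\beta b_2)\qquad\text{(square)}, \tag{3.2}$$

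$$\gamma=\varsigma\big((2\alpha-\beta)e_1+(\alpha+\beta)e_2\big),\qquad\sigma=\sqrt3\,\varsigma\big(\beta e_1-(\alpha-\beta)e_2\big)\qquad\text{(hexagonal)}. \tag{3.3}$$

Each planform is fixed by a rotation through $\pi/2$ or $2\pi/3$. It is also fixed by a reflection that exchanges the families, combined if necessary with $v\to-v$. Equivariance therefore gives $\dot u_\pm=\mp\frac12\varepsilon^{2m}(\gamma\mp\sigma J)(u_+-u_-)$. Equivalently,

$$\dot\phi=-\varepsilon^{2m}(N+O(\varepsilon))\phi,\qquad N(u,w)=(-\sigma w,\gamma w). \tag{3.4}$$

The pinning rate $\gamma$ is the quantity computed in [3, 15]. The drift coefficient $\sigma$ has no effect on the eigenvalues in one cell. It vanishes when the resonant terms derive from a potential.

On the hexagonal lattice there are two further phase directions, the *triad phases* $(1,1,1,\pm1,\pm1,\pm1)$, with the three signs equal. They are orthogonal to (3.1), and by symmetry they are eigenvectors of the phase block of $Df$. Their eigenvalues are $-\varepsilon^2(3\eta+O(\varepsilon))$. When $\eta=0$ they have the form $-\varepsilon^4(t_\pm+O(\varepsilon))$, with signs given in [3, Table 16].

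The planform is nondegenerately stable in its own cell when

**(L)** $G$ is positive definite and $\gamma>0$; on the hexagonal lattice, also $\eta>0$, or else $\eta=0$ and $t_\pm>0$.

Let $\Phi$ be the four-dimensional space (3.1), and extend $N$ by zero on the triad phases. There is one *exceptional case*: the hexagonal lattice with $(\alpha,\beta)=(3,2)$ and $\eta=0$. There the triad phases relax as slowly as the phasons. We then take $\Phi=\mathbf R^6$ and let $N$ act on the triad phases by $t_\pm$.

## 3.2 The criterion.

For $p\in\mathbf R^2$ put $Q=Q(p)=\operatorname{diag}(K_j\cdot p)$ and

$$\mathcal S_\kappa(p)=\begin{pmatrix}G+Q^2&2\kappa Q\\2\kappa Q&P+Q^2\end{pmatrix},\qquad\kappa_E=\sup\{\kappa\ge0:\ \mathcal S_\kappa(p)\ge0\text{ for all }p\}.$$

This is the sideband matrix of the cubic Ginzburg–Landau equations (cf. [4]). Let $g_{\min}$ be the least eigenvalue of $G$. Completing the square gives $\kappa_E\ge\frac12\sqrt{g_{\min}}$. Equality holds when $\eta=0$, as one sees by testing on $(r,-2\kappa Q^{-1}r)$ and letting $p\to0$ in a generic direction.

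Let $H=I-4\kappa^2G^{-1}$, and let $B(p)$ be the orthogonal compression of $QHQ$ to $\Phi$. Define

$$T(p)=B(p)+N,\qquad D(p)=B_{uu}(p)+\frac\sigma\gamma B_{wu}(p), \tag{3.5}$$

where subscripts denote $2\times2$ blocks. The matrix $D(p)$ is the phase diffusion matrix of the whole pattern. Sections 4 and 5 show that it is symmetric.

If $|\kappa|\le\kappa_E$ then $B(p)\ge0$. To see this, test $\mathcal S_\kappa(tp)$ on $(-2\kappa tG^{-1}Q(p)\phi,\phi)$ with $\phi\in\Phi$, divide by $t^2$, and let $t\to0$.

**Theorem 3.1** *Fix the equation, the lattice, a planform in Table 1, and $\kappa,\eta$. Assume (L). The planform is stable for all sufficiently small $\varepsilon>0$ if the following hold:*

- **(C)** $\kappa^2<c_*:=\eta+\sum_ja_j-\max_\vartheta\sum_ja(\vartheta-\theta_j)$;
- **(E)** $|\kappa|<\kappa_E$;
- **(Z)** $\kappa>-\sqrt{\min(\eta,G_{11})}$;
- **(P)** *for every $p\ne0$, $D(p)$ is positive definite and the eigenvalues of $T(p)$ have positive real part.*

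*It is unstable for all sufficiently small $\varepsilon>0$ if one of (C), (E), (Z) is strictly reversed, or if some $T(p)$ or $D(p)$ has an eigenvalue with negative real part.*

The proof is in section 7.1. Conditions (C), (E) and (Z) exclude the cross-roll, Eckhaus and zigzag instabilities, and they are determined at cubic order. We now solve (P).

# 4 Stability Results: Square Lattice.

## 4.1 The phase matrix.

The matrix $G$ has the orthonormal eigenvectors

$$\tfrac12(1,1,1,1),\quad\tfrac12(1,-1,-1,1),\quad\tfrac12(1,-1,1,-1),\quad\tfrac12(1,1,-1,-1).$$

In the same order, its eigenvalues are

$$g_0=-2(a_1+a_2+a_3+a_4),\qquad g_1=-2(a_1-a_2-a_3+a_4),$$
$$g_2=-2(a_1-a_2+a_3-a_4),\qquad g_3=-2(a_1+a_2-a_3-a_4).$$

Put $C=\cos2\theta_1$ and $S=\sin2\theta_1$. Both are positive. Write $p=|p|\hat p$ with $\hat p=(\cos\omega,\sin\omega)$, and let $e=(\cos\omega,-\sin\omega)$. We have

$$2(K_j\cdot\hat p)(K_j\cdot u)=\hat p\cdot u+\cos2\theta_j\,(e\cdot u)+\sin2\theta_j\,(Je\cdot u).$$

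Applying this to $u_\pm$ shows that the components of $Q\phi/|p|$ in the eigenbasis are the inner products of $(u,w)$ with the unit vectors

$$y_0=(\hat p,0),\quad y_1=(Ce,-Se),\quad y_2=(SJe,CJe),\quad y_3=(0,J\hat p).$$

Consequently

$$T(p)=\sum_{i=0}^3h_iy_iy_i^\top+N,\qquad h_i=\tfrac12|p|^2(1-4\kappa^2/g_i), \tag{4.1}$$

$$D(p)=h_0\,\hat p\hat p^\top+h_1m_1\,ee^\top+h_2m_2\,(Je)(Je)^\top. \tag{4.2}$$

Here $m_1=C^2-CS\sigma/\gamma$ and $m_2=S^2+CS\sigma/\gamma$, so that $m_1+m_2=1$. By (3.2),

$$\gamma m_1=2\varsigma C(\alpha b_2-\beta b_1),\qquad\gamma m_2=2\varsigma S(\alpha b_1+\beta b_2). \tag{4.3}$$

## 4.2 Stability.

**Theorem 4.1** *Suppose that $g_{\min}>0$, $c_*>0$ and $\beta b_1+\alpha b_2\ne0$. Let $\kappa_*=\min(g_{\min}/4,c_*)^{1/2}$ and fix $0<\kappa<\kappa_*$. Then the assignments in Table 2 hold for all sufficiently small $\varepsilon$. If instead $\kappa<0$ or $\kappa>\kappa_*$, both planforms are unstable for all sufficiently small $\varepsilon$.*

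Table 2: Stability on the plane for the square lattice.

| Signs of $\alpha b_2-\beta b_1$ and $\alpha b_1+\beta b_2$ | Super squares | Anti-squares |
|---|---|---|
| both positive | stable | unstable |
| both negative | unstable | stable |
| opposite | unstable | unstable |

**Proof:** The planform with $\gamma<0$ is unstable in its own cell. The other satisfies (L). For it, (C), (E) and (Z) together say that $0<\kappa<\kappa_*$, and then every $h_i$ is positive.

If $m_2<0$, take $\omega=0$. Then $Je$ is an eigenvector of (4.2) with eigenvalue $h_2m_2<0$. If $m_1<0$, take $\omega=\pi/4$. Then $e$ is an eigenvector with eigenvalue $h_1m_1<0$.

If $m_1,m_2>0$, then $D(p)$ is positive definite, and Proposition 7.2 shows that the eigenvalues of $T(p)$ have positive real part. The result follows from (4.3) and Theorem 3.1. ∎

We note three consequences.

1. The new instability is a long-wave shear. It occurs for wave vectors along an axis or a diagonal of the cell.
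2. The same quadrant of $(b_1,b_2)$ applies throughout the band. Adjusting the wavenumber within the band cannot remove the instability.
3. The last row of Table 2 does not occur when $\sigma=0$. It is therefore absent from gradient amplitude equations.

## 4.3 An example.

Take $(\alpha,\beta)=(2,1)$ and

$$\partial_tv=\lambda v-\tfrac18(1+\Delta)^2(1-\Delta)v+\tfrac12v^3-v|\nabla^4v|^2+\mu_1v^5+\mu_2v^3|\nabla^2v|^2,$$

where $|\nabla^jv|^2$ is the squared norm of the full tensor of $j$th derivatives. Then $a(\vartheta)=1-4\cos^4\vartheta$ and $\sum_ja(\vartheta-\theta_j)=-2+\frac{14}{25}\cos4\vartheta$. This gives

$$(g_0,g_1,g_2,g_3)=\big(\tfrac{821}{625},\tfrac{69}{25},\tfrac{181}{25},\tfrac{429}{625}\big),\qquad c_*=\tfrac{979}{1250},\qquad\kappa_*^2=\tfrac{429}{2500}.$$

The two monomials in (2.2) occur in $v^5$ with multiplicities 30 and 60. The means of $(K\cdot K')^2$ over the ten pairs of their factors are $59/125$ and $2/5$. Hence

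$$b_1=b_1^0+30\mu_1+\tfrac{354}{25}\mu_2,\qquad b_2=b_2^0+60\mu_1+24\mu_2,$$

where $b_1^0,b_2^0$ do not depend on $\mu_1,\mu_2$.

Fix a large $t>0$. The choice $(\mu_1,\mu_2)=(t,0)$ gives stable super squares, and $(-t,0)$ gives stable anti-squares. The choice $(21t,-50t)$ gives $(b_1,b_2)=(-78t,60t)+O(1)$. Super squares are then stable in their own cell, yet both planforms are unstable in large boxes.

# 5 Stability Results: Hexagonal Lattice.

## 5.1 The phase matrix.

Identify $\mathbf R^2$ with $\mathbf C$. On the two triad vectors $G$ has the eigenvalues

$$g_\pm=-\eta-2(a_1+2a_2)\mp2(a_4+a_5+a_6).$$

The orthogonal complement consists of vectors with entries $\operatorname{Re}(e^{-2i\theta_j}\zeta_\pm)$ on the two families. On it $G$ acts by $(\zeta_+,\zeta_-)\mapsto(g\zeta_++\rho\zeta_-,\ \bar\rho\zeta_++g\zeta_-)$, where

$$g=2(a_2-a_1+\eta),\qquad\rho=-2\sum_{j=4}^6a_je^{-2i(\theta_j-\theta_1)}.$$

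Thus $G>0$ means $g_\pm>0$ and $g>|\rho|$.

For the phases (3.1),

$$(Q\phi)_j=\tfrac12\,p\cdot u_\pm+\tfrac12\operatorname{Re}(e^{-2i\theta_j}pu_\pm),\qquad u_\pm=u\mp iw.$$

Put $H_\pm=1-4\kappa^2/g_\pm$ and $\tau=4\kappa^2/(g^2-|\rho|^2)$. Since $\bar u_+u_-=|u|^2-|w|^2+2i\,u\cdot w$, the quadratic form of $B(p)$ in the coordinates $(u,w)$ is

$$\begin{aligned}\tfrac13(Q\phi)^\top HQ\phi={}&\tfrac12H_+(p\cdot u)^2+\tfrac12H_-(Jp\cdot w)^2\\&+\tfrac14|p|^2\big[(1-\tau g)(|u|^2+|w|^2)+\tau\operatorname{Re}\rho\,(|u|^2-|w|^2)-2\tau\operatorname{Im}\rho\;u\cdot w\big].\end{aligned} \tag{5.1}$$

The components parallel and perpendicular to $p$ decouple. By (3.5), the corresponding eigenvalues of $D(p)$ are $D_\parallel|p|^2$ and $D_\perp|p|^2$, where

$$D_\perp=\tfrac14-\kappa^2\chi,\qquad D_\parallel=\tfrac34-\kappa^2\Big(\chi+\frac2{g_+}\Big), \tag{5.2}$$

$$\chi=\frac1{g^2-|\rho|^2}\left(g-\operatorname{Re}\rho+\sqrt3\,\frac{\beta e_1-(\alpha-\beta)e_2}{(2\alpha-\beta)e_1+(\alpha+\beta)e_2}\operatorname{Im}\rho\right). \tag{5.3}$$

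When $\rho=0$ these have the form known for simple hexagons [11].

## 5.2 Stability.

**Theorem 5.1** *Consider a hexagonal planform in Table 1 that satisfies (L), outside the exceptional case. It is stable for all sufficiently small $\varepsilon$ if (C), (E) and (Z) hold and*

$$D_\perp>0,\qquad D_\parallel>0.$$

*It is unstable for all sufficiently small $\varepsilon$ if one of these five inequalities is strictly reversed. The instability statement also holds in the exceptional case.*

**Proof:** Formula (5.2) holds in every case, so the instability statement follows from Theorem 3.1.

Outside the exceptional case, (3.4) and (5.1) split $T(p)$ into two $2\times2$ blocks of the form

$$|p|^2\mathcal B+\begin{pmatrix}0&-\sigma\\0&\gamma\end{pmatrix}.$$

Here $\mathcal B$ is symmetric, and it is nonnegative by (E). The trace of the block is therefore positive. Its determinant is $|p|^4\det\mathcal B+|p|^2(\gamma\mathcal B_{11}+\sigma\mathcal B_{21})$. The last bracket equals $\gamma D_\parallel$ or $\gamma D_\perp$, so the determinant is positive too. Hence (P) holds. ∎

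We draw the following conclusions, assuming (L) and $c_*>0$.

1. For $\eta=0$ and $\alpha\ge4$, condition (E) implies $D_\parallel>D_\perp$. The stable band is
$$0<\kappa<\big[\max(4/g_{\min},\ 1/c_*,\ 4\chi)\big]^{-1/2}.$$
2. For $\eta>0$ the theorem applies on every lattice of section 2.2, including the lattice $(3,2)$ observed in [10]. The sign of $(2\alpha-\beta)e_1+(\alpha+\beta)e_2$ selects super hexagons or superlattice triangles in one cell. The selected planform is stable on the plane in an interval around $\kappa=0$.
3. If $\sigma\operatorname{Im}\rho>0$ is fixed and $\gamma\to0^+$, then $\chi\to\infty$. The width of the band is then $O(\sqrt\gamma)$, although the cubic coefficients have not changed.

# 6 Conclusions.

Within one cell, the resonant terms influence the phason eigenvalue through the single number $\gamma$. On the plane a second number $\sigma$ enters, and the ratio $\sigma/\gamma$ appears in the phase diffusion matrix at leading order. On square lattices this removes half of the stable region found in [3]. On hexagonal lattices it limits the band of stable wavenumbers. No truncation of the normal form below order $2m+1$ can therefore determine the phase diffusion constants of a general superlattice pattern.

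The results have the following limits.

- The range of $\varepsilon$ is independent of the size of the box, but it depends on $(\alpha,\beta)$. We do not treat equality in the stability conditions.
- We assume that the even part of the nonlinearity is small. Even terms of order one whose resonant coefficient happens to vanish are not covered.
- In the exceptional case, (P) remains a test on an explicit $6\times6$ matrix. For $\eta>0$, we give $\kappa_E$ through a matrix inequality and a lower bound.
- Nonlinear stability is asserted in finite boxes only. On the plane we prove diffusive spectral stability, which is the type of hypothesis used in nonlinear theories such as [13].

# 7 Appendix.

## 7.1 Proof of Theorem 3.1.

For small $q$, write the critical part of a perturbation as

$$\sum_j\big[z_j(r_j+\psi_j)e^{i(K_j+q)\cdot x}+\bar z_j(r_j-\psi_j)e^{i(-K_j+q)\cdot x}\big]\xi ,$$

so that $\psi=i\phi$. Put $X_j^\pm=\nu(k,\lambda)-\nu(k|K_j\pm q|,\lambda)$. Let $X^e$ and $X^o$ be the diagonal matrices with entries $\frac12(X_j^++X_j^-)$ and $\frac12(X_j^+-X_j^-)$.

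With $q_j=K_j\cdot q$, the half-sum of the lengths $|K_j\pm q|$ is $1+\frac12(|q|^2-q_j^2)+O(|q|^4)$. Their half-difference is $q_j(1+O(|q|^2))$. Taylor's formula gives

$$\begin{aligned}X_j^e&=(1+O(\varepsilon+|q|))\,q_j^2+(\varepsilon\kappa+O(\varepsilon^2+|q|^2))\,|q|^2,\\X_j^o&=(2\varepsilon\kappa+O(\varepsilon^2+|q|^2))\,q_j.\end{aligned} \tag{7.1}$$

**Lemma 7.1** *For small $q$ and $\varepsilon$, the spectrum of $\mathcal L_q$ in a fixed half-plane $\operatorname{Re}\mu>-c$ is that of a matrix $M(q)$, analytic in $q$, with*

$$-M(q)=\begin{pmatrix}X^e+\varepsilon^2G&X^o\\X^o&X^e+P_\varepsilon+\varepsilon^{2m}N\end{pmatrix}+\begin{pmatrix}O(\varepsilon^3+\varepsilon^2|q|^2)&O(\varepsilon^2|q|+\varepsilon^{2m})\\O(\varepsilon^2|q|+\varepsilon^{2m})&O(\varepsilon^2|q|^2+\varepsilon^{2m}(\varepsilon+|q|))\end{pmatrix}. \tag{7.2}$$

*The estimates hold for complex $q$. On the square lattice and in the exceptional case, $P_\varepsilon=0$. Otherwise $P_\varepsilon$ is symmetric, vanishes on $\Phi$, is at least $c\varepsilon^{2m-2}$ on $\Phi^\perp$, and satisfies $P_\varepsilon=\varepsilon^2P+O(\varepsilon^3)$.*

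**Proof:** Let $\Pi_0$ be the spectral projection onto the critical modes, which we use as the coordinate map of the center manifold. Linearize (2.1) at the point of that manifold with coordinate $z$, whether or not it is an equilibrium. By perturbation theory [9], the Bloch operator has a $2s$-dimensional spectral subspace on which $\Pi_0$ is an isomorphism. The rest of its spectrum lies in $\operatorname{Re}\mu\le-c$.

Let $M(q;z)$ represent the operator on this subspace in the coordinates given by $\Pi_0$. It is equivariant, analytic in $q$, and as smooth as required in $z$ and the parameters. In the Fourier basis, $M(q;0)$ is diagonal with entries $\nu(k|K_j\pm q|,\lambda)$. Oddness at $\delta=0$ gives $\partial_zM=O(|\delta|+|z|)$. Hence $M(q;z)-M(q;0)=O(\varepsilon^2)$, together with its $q$-derivatives.

At an equilibrium, the tangent space of the center manifold is the spectral subspace for $q=0$. So $M(0;z)=Df(z)$. Its diagonal blocks were found in section 3.1, and $P_\varepsilon$ is the part that acts on the triad phases.

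Every planform except the superlattice triangles is even or odd in $x$. This symmetry sends $(q,r,\psi)$ to $(-q,r,-\psi)$. The diagonal blocks of $M$ are therefore even in $q$, and the other blocks are odd. Expanding $M(q;z)-M(q;0)$ about $q=0$ gives (7.2).

For the superlattice triangles the same parity holds approximately. Take a monomial of degree less than $2m$ in the Taylor expansion in $z$ of a Fourier entry of $M$. Multiplied by the two amplitudes that label the entry, it becomes a translation invariant of degree less than $2m+2$. So, up to $O(\varepsilon^{2m})$, $M$ is equivariant under independent translations of the families.

Such translations carry $\varepsilon(1,\dots,1)$ to $\varepsilon e^{2\pi i/3}(1,\dots,1)$. The further phase shift (2.5) changes $M$ by $O(\varepsilon^2\cdot\varepsilon^{2m-2})$. In the respective coordinates $(r,\psi)$, therefore,

$$M(q;z)=M(q;\varepsilon(1,\dots,1))+O(\varepsilon^{2m}).$$

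The first term on the right has exact parity. Cauchy's estimate bounds the $q$-derivatives of the second, and (7.2) follows. ∎

**Stability.** Suppose that, along a sequence $\varepsilon\to0$, $\mathcal L_q$ has an eigenvalue $\mu$ with $\operatorname{Re}\mu\ge0$. We show that eventually $q\in\Lambda^*$ and $\mu=0$. After translating $q$ by $\Lambda^*$ and passing to a subsequence, one of four cases occurs.

*Case 1: $q\to q_*\notin\Lambda^*$.* Only the unit vectors $K\in q_*+\Lambda^*$ can give spectrum near the imaginary axis. Reduce to these modes as in Lemma 7.1.

At order $\varepsilon^2$, the pattern couples distinct modes $K,K'$ only if $K-K'=\pm K_i\pm K_j$. This includes the quadratic couplings on the hexagonal lattice, since $K_1=-K_2-K_3$. A nonzero vector that is a difference $K-K'$ of unit vectors has no other such representation except $(-K')-(-K)$. Any coupling would thus force $K\in\Lambda^*$, which is false.

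The reduced matrix is therefore diagonal up to $o(\varepsilon^2)$. For a mode with polar angle $\vartheta$ and wavenumber $k'$, the entry is

$$\nu(k',\lambda)+\varepsilon^2\sum_ja(\vartheta-\theta_j). \tag{7.3}$$

Since $\nu\le\lambda+O(\lambda^2)$, (2.4) bounds this by $\varepsilon^2(\kappa^2-c_*+o(1))$. This contradicts (C).

*Case 2: $q\to0$ and $|q|^2\ge c\varepsilon$.* Whenever $q\to0$, (7.2) gives $-\varepsilon^{-2}M=\mathcal S^\sharp+o(1)$, with the real symmetric matrix

$$\mathcal S^\sharp=\varepsilon^{-2}\begin{pmatrix}X^e&X^o\\X^o&X^e\end{pmatrix}+\begin{pmatrix}G&0\\0&P\end{pmatrix}.$$

Put $d_j^\pm=(k|K_j\pm q|-1)/\varepsilon$. Then $\varepsilon^{-2}X_j^\pm=(1+o(1))(d_j^\pm)^2-\kappa^2+o(1)$. We may assume that each $d_j^\pm$ converges in $[-\infty,\infty]$. A finite limit forces $q_j=o(|q|)$, which can happen for only one $j$.

In the coordinates $r\pm\psi$, the modes with infinite limits have diagonal entries tending to $+\infty$, while all off-diagonal entries stay bounded. It suffices to show that the limiting matrix of the remaining modes is positive definite. It is a principal submatrix of

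$$\begin{pmatrix}(d^+)^2+a'&b'\\b'&(d^-)^2+a'\end{pmatrix},\qquad a'=\frac{G_{11}+\eta}2-\kappa^2,\quad b'=\frac{G_{11}-\eta}2. \tag{7.4}$$

Taking $\vartheta=\theta_1$ in (C) gives $a'>0$, which settles the case of one finite limit.

If both limits are finite, write $d^\pm=d\pm t$. Then $d>\kappa$, because $|q|^2\ge c\varepsilon$. If $\kappa<0$, condition (Z) says that $a'>|b'|$, so (7.4) is positive definite.

If $\kappa\ge0$, write the determinant of (7.4) as

$$(d^2-t^2-a')^2+4a'd^2-b'^2 .$$

Its minimum over $t$ is $(d^2+a')^2-b'^2$ for $d^2\le a'$, and $4a'd^2-b'^2$ otherwise. This minimum increases strictly with $d\ge0$. At $d=\kappa$, (7.4) represents the $(r_j,\psi_j)$ block of $\mathcal S_\kappa(p)$ with $K_j\cdot p=t$, so the minimum is nonnegative by (E). The determinant is therefore positive for $d>\kappa$. Thus $\mathcal S^\sharp\ge c>0$, a contradiction.

*Case 3: $\varepsilon^m\ll|q|\ll\varepsilon^{1/2}$.* For $y=(r,\psi)$ put $W_\kappa=\varepsilon^2y^*\mathcal S_\kappa(q/\varepsilon)y$. In particular,

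$$W_0=\varepsilon^2(r^*Gr+\psi^*P\psi)+\sum_jq_j^2(|r_j|^2+|\psi_j|^2).$$

The form $W_\kappa$ is affine in $\kappa$ and nonnegative at $\pm\kappa_E$. Hence $W_\kappa\ge(1-|\kappa|/\kappa_E)W_0$. By (7.1), (7.2) and the Cauchy–Schwarz inequality,

$$-\operatorname{Re}y^*My\ge W_\kappa+\varepsilon\kappa|q|^2|\psi|^2+\varepsilon^{2m}\operatorname{Re}\psi^*N\psi-o(1)\big[W_0+(\varepsilon|q|^2+\varepsilon^{2m})|\psi|^2\big].$$

All indices but at most one satisfy $|q_j|\ge c|q|$.

We first dispose of the terms in $\varepsilon|q|^2|\psi|^2$. If $\eta=0$, then $\kappa>0$ by (Z), and their sum is nonnegative. If $\eta>0$, the exceptional component of $\psi$ is controlled by its triad sum. Then $W_0\ge c\min(\varepsilon^2,|q|^2)|\psi|^2$, and these terms are $o(W_0)$.

The symmetries of the planform act transitively on the phases by signed permutations. So every diagonal entry of $N$ equals $\operatorname{tr}N/s>0$. Since $|q|^2\gg\varepsilon^{2m}$, the form $W_0$ controls all components of $\psi$ but one, and the diagonal of $N$ controls that one. It follows that $-\operatorname{Re}y^*My\ge c\varepsilon^{2m}|y|^2$, a contradiction.

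*Case 4: $q=\varepsilon^mp$ with $p$ bounded.* For a unit eigenvector, (7.2) gives

$$-\mu=\varepsilon^2r^*Gr+\psi^*P_\varepsilon\psi+O(\varepsilon^3|r|^2+\varepsilon^{m+1}|r|+\varepsilon^{2m}).$$

Since $\operatorname{Re}\mu\ge0$, the first two terms are $O(\varepsilon^{2m})$. Hence $\mu=\varepsilon^{2m}\zeta$ with $\zeta$ bounded.

Uniformly for bounded complex $(\zeta,p)$,

$$\mu-M=\begin{pmatrix}\varepsilon^2(G+O(\varepsilon))&\varepsilon^{m+1}(2\kappa Q+O(\varepsilon))\\\varepsilon^{m+1}(2\kappa Q+O(\varepsilon))&P_\varepsilon+\varepsilon^{2m}(\zeta+N+Q^2+O(\varepsilon))\end{pmatrix}.$$

Eliminate $r$, and then $\Phi^\perp$, by Schur complements. After division by $\varepsilon^{2m}$, the eigenvalue condition becomes

$$\det\big(\zeta+T(p)+O(\varepsilon)\big)=0, \tag{7.5}$$

with an error analytic in $(\zeta,p)$. By (P) we must have $p\to0$. By (L) we then have $\zeta\to0$.

Near $(\zeta,p)=(0,0)$, eliminate every variable except $u$. This leaves an analytic $2\times2$ matrix $R_\varepsilon=R_0+O(\varepsilon)$, where by (3.4) and (3.5)

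$$R_0(\zeta,p)=\zeta+D(p)+O\big(|p|^2(|\zeta|+|p|^2)\big). \tag{7.6}$$

Three exact properties restrict the error.

- Translations give two independent null vectors of $M(0)$. Hence $R_\varepsilon(0,0)=0$.
- The PDE is real, and the symmetries of the planform act absolutely irreducibly on $u$. Hence the linear part of $R_\varepsilon$ is $\kappa_\varepsilon\zeta+i\mathcal A_\varepsilon(p)$, where $\kappa_\varepsilon=1+O(\varepsilon)$ is a real scalar and $\mathcal A_\varepsilon(p)=O(\varepsilon|p|)$ is real for real $p$.
- The antisymmetric part of $\mathcal A_\varepsilon(p)$ is $J$ times a linear function of $p$ that is invariant under a nontrivial rotation. Hence it vanishes.

Any small root of $\det R_\varepsilon$ thus satisfies $\zeta=O(\varepsilon|p|+|p|^2)$. Let $u$ be a unit null vector. The real part of $u^*R_\varepsilon u=0$ is

$$\kappa_\varepsilon\operatorname{Re}\zeta=-u^*D(p)u+O\big((\varepsilon+|p|)|p|^2\big)\le-c|p|^2.$$

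So $p=0$ and $\zeta=0$, and this root is exactly double. The last inequality is the required quadratic bound near $\Lambda^*$. For fixed $\varepsilon$, compactness extends it to all $q$.

**Instability.** We use the fact that an $o(1)$ perturbation of a symmetric matrix of fixed size moves each eigenvalue by $o(1)$.

If (C) is strictly reversed, choose a unit vector $K\notin\Lambda^*$ whose angle nearly attains the maximum in $c_*$, and put $q=K/k$. The entry (7.3) for this mode is at least $c\varepsilon^2$.

If (E) is strictly reversed, some $\mathcal S_\kappa(p)$ has a negative eigenvalue. For $q=\varepsilon p$ we have $\mathcal S^\sharp\to\mathcal S_\kappa(p)$.

If (Z) is strictly reversed, then $\kappa<0$, and we can choose $q\perp K_1$ with $k|K_1\pm q|=1$. The $(r_1,\psi_1)$ block of $\mathcal S^\sharp$ tends to $\operatorname{diag}(G_{11}-\kappa^2,\eta-\kappa^2)$, which has a negative entry.

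If $T(p)$ has an eigenvalue with negative real part, Rouché's theorem gives a root of (7.5) with $\operatorname{Re}\zeta>0$. If $D(p)$ has a negative eigenvalue, then (7.6) shows that $T(tp)$ has an eigenvalue with negative real part for small $t>0$. ∎

## 7.2 The Hurwitz inequalities for the square lattice.

**Proposition 7.2** *If $\gamma$, $m_1$, $m_2$ and $h_0,\dots,h_3$ are positive, every eigenvalue of (4.1) has positive real part.*

**Proof:** Dividing by $\gamma$, we may take $\gamma=1$. Put $c=\cos2\omega$, $d=\sin2\omega$, and

$$A=c^2S^2,\qquad A'=d^2C^2,\qquad U=A+d^2=A'+S^2,\qquad V=A'+c^2=A+C^2 .$$

Then $U,V,A+A'\le1$ and $\max(A,A')\le UV$.

The matrix with entries $\zeta(\zeta+1)\,y_i^\top(\zeta+N)^{-1}y_j$ is

$$\Gamma=\begin{pmatrix}\zeta+1&c(C\zeta+m_1/C)&d(S\zeta+m_2/S)&0\\Cc(\zeta+1)&\zeta+m_1&0&d(S\zeta-\sigma C)\\Sd(\zeta+1)&0&\zeta+m_2&c(C\zeta+\sigma S)\\0&Sd\zeta&Cc\zeta&\zeta\end{pmatrix}.$$

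Expansion in principal minors gives

$$\det(\zeta+T)=\sum_{I\subset\{0,1,2,3\}}\Big(\prod_{i\in I}h_i\Big)\pi_I(\zeta),\qquad\pi_I=(\zeta(\zeta+1))^{2-|I|}\det\Gamma_I .$$

Using $\sigma CS=C^2-m_1=m_2-S^2$, we obtain Table 3.

Table 3: The polynomials $\pi_I$.

| $I$ | $\pi_I$ | $I$ | $\pi_I$ |
|---|---|---|---|
| $\emptyset$ | $\zeta^2(\zeta+1)^2$ | 12 | $(\zeta+m_1)(\zeta+m_2)$ |
| 0 | $\zeta(\zeta+1)^2$ | 13 | $\zeta(V\zeta+A'+c^2m_1)$ |
| 1 | $\zeta(\zeta+1)(\zeta+m_1)$ | 23 | $\zeta(U\zeta+A+d^2m_2)$ |
| 2 | $\zeta(\zeta+1)(\zeta+m_2)$ | 012 | $(A+A')\zeta+Am_2+A'm_1$ |
| 3 | $\zeta^2(\zeta+1)$ | 013 | $(A+A')\zeta+A'$ |
| 01 | $(\zeta+1)(U\zeta+d^2m_1)$ | 023 | $(A+A')\zeta+A$ |
| 02 | $(\zeta+1)(V\zeta+c^2m_2)$ | 123 | $(A+A')\zeta+Am_1+A'm_2$ |
| 03 | $\zeta(\zeta+1)$ | 0123 | $(A-A')^2$ |

Write $\det(\zeta+T)=\zeta^4+c_1\zeta^3+c_2\zeta^2+c_3\zeta+c_4$. Sorting by degree in $h$ gives

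$$c_1=2+E_1,\quad c_2=1+E_1+L+E_2,\quad c_3=L+X+E_3,\quad c_4=Y+Z+E_4 .$$

The $E_i$ are the elementary symmetric functions of the eigenvalues of $B(p)\ge0$, and $L=h_0+m_1h_1+m_2h_2$. The polynomials $X$ and $Y$ collect the linear and constant coefficients of the $\pi_I$ with $|I|=2$. The polynomial $Z$ collects the constant coefficients with $|I|=3$. All four $c_i$ are positive.

The following inequalities hold coefficient by coefficient in $h$:

1. $L\le E_1$, $\ Y\le L^2$ and $2Y\le X$;
2. $3X\le2E_2+E_1^2+E_1L$;
3. $Z\le E_3$, $\ Z\le LX$ and $Z\le LE_2$;
4. $E_1Z\le E_2X$.

The first three are read directly from Table 3.

For the fourth, let $E_{ij}$, $X_{ij}$ and $Z_{ijl}$ denote the coefficients of $E_2$, $X$ and $Z$. The monomial $h_i^2h_jh_l$ has coefficient $Z_{ijl}\le UV$ on the left, and $E_{ij}X_{il}+E_{il}X_{ij}$ on the right. We have $E_{ij}E_{il}\ge UV$, and $X_{il}\ge E_{il}$ unless the pair is 13 or 23. This leaves only $h_3^2h_1h_2$, whose coefficient on the right is at least

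$$Vd^2m_2+Uc^2m_1\ge A'm_2+Am_1=Z_{123}.$$

Finally, $h_0h_1h_2h_3$ has coefficient $2(A+A')\le2$ on the left and at least 2 on the right.

Newton's inequalities give $E_1E_2\ge6E_3$, $E_1E_3\ge16E_4$ and $E_2E_3\ge6E_1E_4$. Therefore

$$c_1c_2=2+(3E_1+2L)+(2E_2+E_1^2+E_1L)+E_1E_2>3c_3,$$

and

$$\begin{aligned}c_2c_3&\ge(X+L^2)+(E_3+LX+LE_2)+E_1X+(E_1E_3+E_2X)+E_2E_3\\&\ge3Y+3Z+2E_1Y+\big(3E_4+\tfrac32E_1Z\big)+6E_1E_4\ \ge\ \tfrac32c_1c_4 .\end{aligned}$$

It follows that $c_1c_2c_3=\frac13(c_1c_2)c_3+\frac23c_1(c_2c_3)>c_3^2+c_1^2c_4$. By the Routh–Hurwitz criterion, every root $\zeta$ has negative real part. ∎

## 7.3 Realization of the hypotheses.

**Proposition 7.3** *For every lattice in section 2.2 there are scalar polynomial equations (2.1) with $G>0$ and $c_*>0$ at $\eta=0$, and with any prescribed values of the two resonant coefficients. On the hexagonal lattice one may also require $\operatorname{Im}\rho\ne0$.*

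**Proof:** The angle $\Theta=\theta_4-\theta_1$ has a rational cosine different from $0,\pm\frac12,\pm1$. Hence $\Theta/\pi$ is irrational.

Let $\Omega=\{\theta_i-\theta_j:i\ne j\}$, taken modulo $\pi$. Suppose that $\vartheta-\theta_j\in\Omega$ for every $j$. Since $0\notin\Omega$, each of $\vartheta-\theta_1$ and $\vartheta-\theta_4$ must equal $\pm\Theta$ modulo $2\pi/s$. This contradicts irrationality. By compactness, $\Omega$ has a symmetric neighborhood $\Omega'$, not containing 0, such that for every $\vartheta$ some $\vartheta-\theta_j$ lies outside $\Omega'$.

Choose a continuous, even, $\pi$-periodic function $a\le0$ that vanishes on $\Omega$ and equals $-1$ outside $\Omega'$. Then $G=I$ and $c_*\ge\frac12$. Positivity persists when $a$ is approximated by a polynomial in $\cos^2\vartheta$. On the hexagonal lattice the values $a_4,a_5,a_6$ can be perturbed independently, so we can arrange $\operatorname{Im}\rho\ne0$.

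The term $v|\nabla^{2j}v|^2$ contributes $2+4\cos^{2j}\vartheta$ to $a$. Linear combinations of these terms therefore realize every polynomial in $\cos^2\vartheta$.

Now add a term of degree $2m+1$, formed by contracting derivatives of $v$. Its symbol can be any symmetric polynomial in the inner products of $2m+1$ wave vectors. It changes each resonant coefficient by a positive multiple of the symbol's value at the corresponding tuple. The two tuples in (2.2), or in (2.3), have different patterns of multiplicities, so they are not related by an orthogonal map and a permutation. Invariant polynomials separate the orbits of a compact group. The two coefficients can thus be assigned independently.

Finally, add $\frac12\delta v^2$ and take the linear part $\lambda-2^{-\ell}(1+\Delta)^2(1-\Delta)^{\ell-2}$, with $\ell$ large enough. ∎
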